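\documentclass[11pt,a4paper]{article}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dH}{\dim_{\mathrm H}\Lambda}
\newcommand{\dB}{\dim_{\mathrm B}\Lambda}
\newcommand{\tl}{\underline{t}}
\newcommand{\tu}{\overline{t}}
\newcommand{\tH}{t_{\mathrm H}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof of the formula for the intermediate dimensions of Bedford--McMullen carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The intermediate dimensions of a set are computed from covers whose diameters lie between $\delta^{1/\theta}$ and $\delta$. Banaji and Kolossv\'ary determined them for all Bedford--McMullen carpets, using the method of types and an intricate multi-scale cover. We give a short and elementary proof of their theorem for every $\theta\in(0,1)$. One product measure yields both bounds. The logarithm of the mass of an approximate square differs from its mean by a sum of independent random variables. These sums are small with probability at least $1/2$, which gives the lower bound. A convex combination of them over the permitted scales vanishes at every point, which gives the upper bound.
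\end{abstract}

\section{Introduction}

\subsection{Self-affine carpets}

Fix integers $n>m\geq 2$ and a non-empty digit set $\mathcal A\subseteq\{0,\dotsc,m-1\}\times\{0,\dotsc,n-1\}$. The associated \emph{Bedford--McMullen carpet} is $\Lambda\coloneqq\Pi(\mathcal A^{\N})$, where
\[
\Pi(\omega)\coloneqq\Big(\sum_{j\geq1}x_jm^{-j},\ \sum_{j\geq1}y_jn^{-j}\Big)\qquad\text{for }\omega=((x_j,y_j))_{j\geq1}.
\]
Let $N_x\coloneqq\#\{\,y:(x,y)\in\mathcal A\,\}$ be the number of digits in column $x$. Sums over $x$ always run over the columns with $N_x\geq1$. Write $M$ for the number of these columns, and put
\[
N\coloneqq\#\mathcal A,\qquad \gamma\coloneqq\frac{\log n}{\log m}>1,\qquad Z(\lambda)\coloneqq\sum_xN_x^{\lambda}.
\]
Thus $Z(0)=M$ and $Z(1)=N$. By the theorems of Bedford~\cite{Bed} and McMullen~\cite{McM}, the Hausdorff and box dimensions satisfy
\begin{equation}\label{e:BM}
\dH\cdot\log n=\gamma\log Z(1/\gamma),\qquad \dB\cdot\log n=\log N+(\gamma-1)\log M.
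\end{equation}
The carpet has \emph{non-uniform fibres} if the non-zero $N_x$ are not all equal. This is exactly the case $\dH<\dB$, and we assume it from now on.

The intermediate dimensions of Falconer, Fraser and Kempton~\cite{FFK} describe the passage between these two numbers. Let $|U|$ denote the diameter of $U$. For $\theta,\delta\in(0,1)$ and $s\geq0$ write, as in~\cite{BFF},
\[
S^s_{\delta,\theta}(\Lambda)\coloneqq\inf\Big\{\,\sum_i|U_i|^s:\Lambda\subseteq\bigcup_iU_i\text{ and }\delta^{1/\theta}\leq|U_i|\leq\delta\text{ for all }i\,\Big\}.
\]
The lower and upper \emph{$\theta$-intermediate dimensions} are
\[
\underline{\dim}_\theta\Lambda\coloneqq\inf\{\,s:\liminf_{\delta\to0}S^s_{\delta,\theta}(\Lambda)=0\,\},\qquad
\overline{\dim}_\theta\Lambda\coloneqq\inf\{\,s:\limsup_{\delta\to0}S^s_{\delta,\theta}(\Lambda)=0\,\}.
\]
When they agree, we say that $\dim_\theta\Lambda$ exists.

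\subsection{Previous results}

The first estimates for carpets appear in \cite[Section~4]{FFK}, where McMullen's measure is used to prove continuity at $\theta=0$. Kolossv\'ary~\cite{Kol} showed that $\overline{\dim}_\theta\Lambda<\dB$ for all $\theta<1$. The exact value was found by Banaji and Kolossv\'ary \cite[Theorem~2.1]{BK}. Their theorem is the main result of the final chapter of Banaji's thesis \cite[Theorem~5.2.1]{Ban}, and is Theorem~\ref{t:main} below.

Their proof, which is the only one we know of, occupies Sections~5.3 and~5.4 of~\cite{Ban}. For the upper bound, they sort approximate squares into many classes by nested inequalities between digit averages, and count each class by the method of types. For the lower bound, they place point masses on words of prescribed types and estimate the resulting measure by an induction over scales and a case analysis. A further cover, for $\theta$ a power of $1/\gamma$, is needed to show that the thresholds in these constructions lie in the correct range.

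\subsection{Summary of results}

We prove the full theorem without types, large deviation theorems or a case-by-case description of a cover. The only results we quote are Kolmogorov's maximal inequality and~\eqref{e:BM}, and the latter serves only to name the endpoints of an interval.

The argument has three steps. First, the intermediate value theorem gives a solution $s$ of the dimension equation. Next, we define a product measure $\mu$ under which the approximate square of side $n^{-v}$ around $\omega$ has mass comparable to $n^{-sv}e^{-R_v(\omega)}$, where $R_v$ is a sum of bounded, centred, independent random variables. Finally, we find weights $w_v\geq0$ on the permitted levels, with sum $1$, such that
\begin{equation}\label{e:idea}
\sum_vw_vR_v(\omega)=0\qquad\text{for \emph{every} }\omega.
\end{equation}
Hence every point lies in an approximate square of large mass, and there are few such squares. On the other hand, with probability at least $1/2$ all the $R_v$ are small. These two facts are the upper and lower bounds.

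The identity~\eqref{e:idea} is the new ingredient. It refines the telescoping argument of McMullen~\cite{McM}, which was made quantitative in \cite[Proposition~4.1]{FFK}; see Remark~\ref{r:mcmullen}. The digit averages prescribed by $\mu$ are those of the point-mass construction in~\cite{BK}, and the levels carrying the weights are those of the cover in~\cite{BK}. Product measures whose weights vary with the scale were used by Das and Simmons~\cite{DS} to compute Hausdorff dimensions of self-affine sponges.

\section{Results}

\subsection{Main result: formula for intermediate dimensions}

Following~\cite{BK}, define the rate function
\[
I(t)\coloneqq\sup_{\lambda\in\R}\Big\{\lambda t-\log\frac{Z(\lambda)}{M}\Big\}\in[0,\infty],
\]
and, for $s\in\R$, the sequence
\begin{equation}\label{e:deft}
t_1(s)\coloneqq\Big(s-\frac{\log M}{\log m}\Big)\log n,\qquad t_{\ell+1}(s)\coloneqq t_1(s)+\gamma I(t_\ell(s)).
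\end{equation}

\begin{theorem}[Banaji--Kolossv\'ary]\label{t:main}
Suppose that the Bedford--McMullen carpet $\Lambda$ has non-uniform fibres. Let $\theta\in(0,1)$, and let $L\in\N$ be determined by $\gamma^{-L}<\theta\leq\gamma^{-(L-1)}$. Then the equation
\begin{equation}\label{e:main}
\gamma^L\theta\log N-(\gamma^L\theta-1)t_L(s)+\gamma(1-\gamma^{L-1}\theta)\big(\log M-I(t_L(s))\big)-s\log n=0
\end{equation}
has exactly one solution $s\in(\dH,\dB)$. Moreover, $\dim_\theta\Lambda$ exists and equals $s$.
\end{theorem}

Since $I$ can be infinite, it is understood that a solution must make $t_1(s),\dotsc,t_L(s)$ finite. When $\theta=\gamma^{-(L-1)}$, the third term in~\eqref{e:main} is read as $0$.

\subsection{Covers at the critical exponent}

We deduce the last assertion of Theorem~\ref{t:main} from explicit estimates which hold at every scale.

\begin{prop}\label{p:cost}
Let $s\in(\dH,\dB)$ solve~\eqref{e:main}. Then for all $\delta\in(0,1)$,
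\[
\frac1{18n^2}\exp\Big(-4\sqrt{\theta^{-1}\log n\,\log(1/\delta)}\Big)\leq S^s_{\delta,\theta}(\Lambda)\leq 8Ln^4.
\]
\end{prop}

\section{Proof of the intermediate dimensions formula}

\subsection{Preliminaries}

Put
\[
h(t)\coloneqq\log M-I(t)=\inf_{\lambda\in\R}\{\log Z(\lambda)-\lambda t\},\qquad
a(\lambda)\coloneqq(\log Z)'(\lambda)=\sum_x\frac{N_x^\lambda}{Z(\lambda)}\log N_x.
\]
The derivative $a'(\lambda)$ is the variance of $\log N_x$ under the weights $N_x^\lambda/Z(\lambda)$, which is positive because the fibres are non-uniform. So $\log Z$ is strictly convex, and
\begin{equation}\label{e:young}
\lambda t+h(t)\leq\log Z(\lambda),\qquad\text{with equality if and only if }t=a(\lambda).
\end{equation}
Write $\tl\coloneqq a(0)$, $\tH\coloneqq a(1/\gamma)$ and $\tu\coloneqq a(1)$, so that $0\leq\tl<\tH<\tu\leq\log n$. The cases $\lambda=0,1/\gamma,1$ of~\eqref{e:young} read
\begin{align}
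h(t)&\leq\log M, &&\text{with equality exactly at }\tl;\label{e:y0}\\
t+\gamma h(t)&\leq\dH\cdot\log n, &&\text{with equality exactly at }\tH;\label{e:yH}\\
t+h(t)&\leq\log N, &&\text{with equality exactly at }\tu.\label{e:y1}
\end{align}
The function $h$ is concave with its maximum at $\tl$, so it is non-increasing on $[\tl,\infty)$. Since $a$ is a homeomorphism from $[0,1]$ to $[\tl,\tu]$, the equality case of~\eqref{e:young} shows that $h$ is continuous on $[\tl,\tu]$. Its values there lie in $[0,\log M]$, because $h(\tu)=\log N-\tu\geq0$.

\subsection{Approximate squares}

It is convenient to allow any real level $v>0$. The \emph{level-$v$ approximate square} containing $\omega=((x_j,y_j))_j\in\mathcal A^{\N}$ is
\[
B_v(\omega)\coloneqq\{\,\omega'\in\mathcal A^{\N}:x_j'=x_j\text{ for }j\leq\gamma v,\text{ and }y_j'=y_j\text{ for }j\leq v\,\}.
\]
For fixed $v$ these sets partition $\mathcal A^{\N}$. Their digits specify distinct closed cells of the grid of width $m^{-\lfloor\gamma v\rfloor}$ and height $n^{-\lfloor v\rfloor}$, and $\Pi$ maps each set into its cell. Both side lengths of a cell lie in $[n^{-v},n^{1-v})$. Therefore:
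\begin{itemize}
\item[(A)] the image of a level-$v$ approximate square can be covered by $4n^2$ sets of diameter exactly $n^{-v}$ (cut each side of the cell into $2n$ equal parts and enlarge the pieces);
\item[(B)] a set of diameter $n^{-v}$ meets the images of at most nine level-$v$ approximate squares.
\end{itemize}

\subsection{Two lemmas}

Fix $\theta$ and $L$ as in Theorem~\ref{t:main}, and put $\rho\coloneqq\gamma^{1-L}/\theta\in[1,\gamma)$. If we set $t_0\coloneqq\tl$, then~\eqref{e:deft} becomes
\begin{equation}\label{e:rec}
t_\ell+\gamma h(t_{\ell-1})=s\log n\qquad(\ell\geq1),
\end{equation}
where $t_\ell=t_\ell(s)$. Define
\begin{equation}\label{e:F}
F(s)\coloneqq\log N+(\rho-1)h(t_L)+(\gamma-\rho)h(t_{L-1})-s\log n.
\end{equation}
Substituting $\gamma h(t_{L-1})=s\log n-t_L$ and using $\gamma^L\theta=\gamma/\rho$, we see that the left-hand side of~\eqref{e:main} equals $(\gamma/\rho)F(s)$. Thus~\eqref{e:main} says that $F(s)=0$.

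\begin{lemma}\label{l:root}
The function $F$ has exactly one zero $s\in(\dH,\dB)$, and for this $s$,
\[
\tl=t_0\leq t_1\leq\dotsb\leq t_L\leq\tu.
\]
\end{lemma}

\begin{proof}
We only consider $s\geq\dH$. By \eqref{e:yH} and~\eqref{e:rec}, $\tl=t_0\leq t_1\leq t_2\leq\dotsb$. As $h$ is non-increasing on $[\tl,\infty)$, induction shows that each $t_\ell$ is non-decreasing in $s$. Hence $F$ is strictly decreasing where it is finite, and has at most one zero.

For existence, replace $h$ in \eqref{e:rec} and~\eqref{e:F} by the function $h^*(t)\coloneqq h(\min\{t,\tu\})$, which is continuous and non-increasing on $[\tl,\infty)$. Call the results $t^*_\ell$ and $F^*$. The $t_\ell^*$ are the iterates of $\tl$ under the non-decreasing map $t\mapsto s\log n-\gamma h^*(t)$, which sends $\tl$ to a larger number by~\eqref{e:yH}. So $\tl=t_0^*<t_1^*\leq t_2^*\leq\dotsb$, and $F^*$ is continuous.

If $s=\dH$, this map fixes $\tH$, so $t^*_\ell\leq\tH$ for all $\ell$. By \eqref{e:yH} and~\eqref{e:y1},
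\[
F^*(s)\geq\log N+(\gamma-1)h(\tH)-\big(\tH+\gamma h(\tH)\big)=\log N-\tH-h(\tH)>0.
\]
If $s=\dB$, then by \eqref{e:BM} and~\eqref{e:y0},
\[
F^*(s)=(\rho-1)\big(h^*(t^*_L)-\log M\big)+(\gamma-\rho)\big(h^*(t^*_{L-1})-\log M\big)<0.
\]
The inequality is strict because $\theta<1$ forces $\rho>1$ or $L\geq2$. So $F^*$ has a zero $s\in(\dH,\dB)$.

Suppose that $t_L^*>\tu$ for this $s$. Substituting $s\log n=t^*_L+\gamma h^*(t^*_{L-1})$ and $\log N=\tu+h(\tu)$ gives
\[
F^*(s)=(\tu-t^*_L)+\rho\big(h(\tu)-h^*(t^*_{L-1})\big)<0,
\]
a contradiction. Hence $t_\ell^*\leq\tu$ for all $\ell\leq L$. The truncation therefore has no effect: $t_\ell^*=t_\ell$ for $\ell\leq L$, and $F(s)=0$.
\end{proof}

From now on $s$ is this zero. Fix $\delta\in(0,1)$ and define the real number $K>0$ by $\delta=n^{-K}$. The permitted diameters are then $n^{-v}$ for $v\in[K,K/\theta]$. For $u>0$ let
\[
\tau(u)\coloneqq
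\begin{cases}
\tu&\text{if }u\leq K,\\
t_\ell&\text{if }u>K\text{ and }\gamma^{-\ell}K/\theta<u\leq\gamma^{1-\ell}K/\theta,\text{ where }1\leq\ell\leq L,\\
t_0&\text{if }u>K/\theta.
\end{cases}
\]
This covers all $u>0$, since $\gamma^{-L}K/\theta<K$. Define $\lambda_u\in[0,1]$ by $a(\lambda_u)=\tau(u)$. By Lemma~\ref{l:root}, both $\tau(u)$ and $\lambda_u$ are non-increasing, left-continuous step functions of $u$. Also $\lambda_u=1$ for $u\leq K$ and $\lambda_u=0$ for $u>K/\theta$.

Let $\mu$ be the product probability measure on $\mathcal A^{\N}$ under which $x_j=x$ with probability $N_x^{\lambda_j}/Z(\lambda_j)$, and $y_j$ is then uniform among the $N_x$ digits of that column. The random variables
\[
Y_j(\omega)\coloneqq\log N_{x_j}-\tau(j)
\]
are independent, have mean zero by the choice of $\lambda_j$, and satisfy $|Y_j|\leq\log n$. Put
\begin{equation}\label{e:R}
R_v\coloneqq\sum_{1\leq j\leq v}Y_j-\sum_{1\leq j\leq\gamma v}\lambda_jY_j.
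\end{equation}

\begin{lemma}\label{l:mass}
For all $\omega\in\mathcal A^{\N}$ and $v\in[K,K/\theta]$,
\[
n^{-2-sv}e^{-R_v(\omega)}\leq\mu(B_v(\omega))\leq n^{2-sv}e^{-R_v(\omega)}.
\]
\end{lemma}

\begin{proof}
By~\eqref{e:young}, $\log Z(\lambda_j)=\lambda_j\tau(j)+h(\tau(j))$. Hence
\begin{align*}
-\log\mu(B_v(\omega))&=\sum_{j\leq v}\log N_{x_j}+\sum_{j\leq\gamma v}\big(\log Z(\lambda_j)-\lambda_j\log N_{x_j}\big)\\
&=R_v(\omega)+\sum_{j\leq v}\tau(j)+\sum_{j\leq\gamma v}h(\tau(j)).
\end{align*}
The functions $\tau$ and $h\circ\tau$ are monotonic with values in $[0,\log n]$, so each of the last two sums is within $\log n$ of the corresponding integral. It therefore suffices to show that
\[
\Phi(v)\coloneqq\int_0^v\tau(u)\,du+\int_0^{\gamma v}h(\tau(u))\,du
\]
equals $sv\log n$ on $[K,K/\theta]$.

On the intervals $(0,K]$, $(K,\rho K]$ and $(\rho K,\gamma K]$, the function $\tau$ equals $\tu$, $t_L$ and $t_{L-1}$ respectively. Since $\tu+h(\tu)=\log N$ and $F(s)=0$,
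\[
\Phi(K)=K\big(\log N+(\rho-1)h(t_L)+(\gamma-\rho)h(t_{L-1})\big)=sK\log n.
\]
If $K<u\leq K/\theta$, then $\tau(u)=t_\ell$ and $\tau(\gamma u)=t_{\ell-1}$ for some $1\leq\ell\leq L$. So by~\eqref{e:rec},
\[
\Phi(v)-\Phi(K)=\int_K^v\big(\tau(u)+\gamma h(\tau(\gamma u))\big)\,du=s(v-K)\log n.\qedhere
\]
\end{proof}

\subsection{Upper bound}

For $u>0$ define
\[
W(u)\coloneqq\lambda_u\,\lambda_{u/\gamma}\,\lambda_{u/\gamma^2}\dotsm.
\]
All but finitely many factors equal $1$, and
\begin{equation}\label{e:W}
W(u)=\lambda_uW(u/\gamma).
\end{equation}
Each factor is non-negative, non-increasing and left-continuous in $u$. So $W$ is a non-increasing, left-continuous step function, equal to $1$ on $(0,K]$ and to $0$ on $(K/\theta,\infty)$. Its jumps lie in the set
\[
V\coloneqq\{\,\gamma^iK,\ \gamma^{-i}K/\theta:0\leq i<L\,\}\subseteq[K,K/\theta].
\]
Let $w_v\geq0$ be the amount by which $W$ drops at $v\in V$. Then $\sum_{v\geq u}w_v=W(u)$ for every $u>0$, and in particular $\sum_vw_v=1$. Collecting the coefficient of $Y_j$ in~\eqref{e:R} and using~\eqref{e:W}, we obtain for every $\omega$
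\[
\sum_{v\in V}w_vR_v(\omega)=\sum_{j\geq1}\big(W(j)-\lambda_jW(j/\gamma)\big)Y_j(\omega)=0.
\]

Thus every $\omega$ has a level $v\in V$ with $R_v(\omega)\leq0$, and then $\mu(B_v(\omega))\geq n^{-2-sv}$ by Lemma~\ref{l:mass}. For each $v$, at most $n^{2+sv}$ level-$v$ approximate squares have such a large mass, because they are disjoint. Covering their images as in~(A), for all $v\in V$, gives a permitted cover of $\Lambda$. Therefore
\begin{equation}\label{e:upper}
S^s_{\delta,\theta}(\Lambda)\leq\sum_{v\in V}n^{2+sv}\cdot4n^2\cdot n^{-sv}\leq8Ln^4.
\end{equation}

\subsection{Lower bound}

Kolmogorov's maximal inequality \cite[Theorem~22.4]{Bil} states that independent random variables $X_1,\dotsc,X_J$ with mean zero and finite variance satisfy
\[
\mathbb P\Big(\max_{k\leq J}|X_1+\dotsb+X_k|\geq r\Big)\leq r^{-2}\sum_{j\leq J}\operatorname{Var}X_j\qquad(r>0).
\]
Apply it to $(Y_j)$ and to $(\lambda_jY_j)$, with $J=\lfloor K/\theta\rfloor$ and $r=2\sqrt{K/\theta}\,\log n$. In each case the right-hand side is at most $1/4$. Since $\lambda_j=0$ for $j>J$, we obtain a set $E\subseteq\mathcal A^{\N}$ with $\mu(E)\geq1/2$ on which $|R_v|\leq2r$ for all $v\in[K,K/\theta]$. By Lemma~\ref{l:mass}, for these $v$ every level-$v$ approximate square which meets $E$ has mass at most $n^2e^{2r}n^{-sv}$.

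Let $\{U_i\}$ be a cover of $\Lambda$ with $|U_i|=n^{-v_i}$ and $v_i\in[K,K/\theta]$. By~(B), the set $E\cap\Pi^{-1}(U_i)$ is covered by at most nine level-$v_i$ approximate squares which meet $E$. Hence $1/2\leq\mu(E)\leq9n^2e^{2r}\sum_i|U_i|^s$, and so
\begin{equation}\label{e:lower}
S^s_{\delta,\theta}(\Lambda)\geq\frac{e^{-2r}}{18n^2},\qquad\text{where }2r=4\sqrt{\theta^{-1}\log n\,\log(1/\delta)}.
\end{equation}

\subsection{Conclusion and discussion of the proof}

\begin{proof}[Proof of Proposition~\ref{p:cost} and Theorem~\ref{t:main}]
Lemma~\ref{l:root} shows that \eqref{e:main} has exactly one solution $s\in(\dH,\dB)$, and \eqref{e:upper} and~\eqref{e:lower} prove Proposition~\ref{p:cost}. Let $0<\varepsilon<s$. Every permitted covering set has diameter at most $\delta$, so as $\delta\to0$,
\[
S^{s+\varepsilon}_{\delta,\theta}(\Lambda)\leq\delta^{\varepsilon}S^s_{\delta,\theta}(\Lambda)\longrightarrow0,\qquad
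S^{s-\varepsilon}_{\delta,\theta}(\Lambda)\geq\delta^{-\varepsilon}S^s_{\delta,\theta}(\Lambda)\longrightarrow\infty.
\]
Therefore $\underline{\dim}_\theta\Lambda=\overline{\dim}_\theta\Lambda=s$.
\end{proof}

\begin{rem}\label{r:mcmullen}
McMullen's measure corresponds to the constant choice $\lambda_j=1/\gamma$. In that case $R_v/v=A(v)-A(\gamma v)$, where $A(v)=v^{-1}\sum_{j\leq v}Y_j$. Summing along a geometric progression of levels leaves only two boundary terms. These are negligible for the Hausdorff dimension, where the progression can be arbitrarily long. When only about $L$ steps are available, they cause the error of order $1/\log(1/\theta)$ in \cite[Proposition~4.1]{FFK}. In the proof above, $\lambda_u$ instead decreases from $1$ to $0$ across the permitted levels. The weights defined by~\eqref{e:W} are then supported on those levels, and no boundary terms remain.
\end{rem}

\begin{thebibliography}{McM}

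\bibitem[Ban]{Ban}
A.~Banaji. \emph{Interpolating between Hausdorff and box dimension}. PhD thesis, University of St Andrews, 2023. arXiv:2406.07527.

\bibitem[BK]{BK}
A.~Banaji and I.~Kolossv\'ary. Intermediate dimensions of Bedford--McMullen carpets with applications to Lipschitz equivalence. \emph{Adv. Math.} \textbf{449} (2024), 109735.

\bibitem[Bed]{Bed}
T.~Bedford. \emph{Crinkly curves, Markov partitions and box dimensions in self-similar sets}. PhD thesis, University of Warwick, 1984.

\bibitem[Bil]{Bil}
P.~Billingsley. \emph{Probability and Measure}. 3rd ed., Wiley, 1995.

\bibitem[BFF]{BFF}
S.~A.~Burrell, K.~J.~Falconer and J.~M.~Fraser. Projection theorems for intermediate dimensions. \emph{J. Fractal Geom.} \textbf{8} (2021), 95--116.

\bibitem[DS]{DS}
T.~Das and D.~Simmons. The Hausdorff and dynamical dimensions of self-affine sponges: a dimension gap result. \emph{Invent. Math.} \textbf{210} (2017), 85--134.

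\bibitem[FFK]{FFK}
K.~J.~Falconer, J.~M.~Fraser and T.~Kempton. Intermediate dimensions. \emph{Math. Z.} \textbf{296} (2020), 813--830.

\bibitem[Kol]{Kol}
I.~Kolossv\'ary. An upper bound for the intermediate dimensions of Bedford--McMullen carpets. \emph{J. Fractal Geom.} \textbf{9} (2022), 151--169.

\bibitem[McM]{McM}
C.~McMullen. The Hausdorff dimension of general Sierpi\'nski carpets. \emph{Nagoya Math. J.} \textbf{96} (1984), 1--9.

\end{thebibliography}

\end{document}
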